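# Wigner Functions from a True Parity for Spins and Other Finite Quantum Systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** The optical Wigner function is the expectation value of a displaced observable with two outcomes. The known self-conjugate kernels for spins lose this property beyond a single qubit, and the norm of their tensor products grows exponentially with the size of an ensemble. Here we prove that every spin or ensemble of spins of sufficiently large dimension has a true parity, squaring to the identity, whose rotations satisfy the Stratonovich-Weyl conditions exactly. The same holds for every connected compact symmetry whose multipoles are not repeated. For any number of qubits we give a closed-form kernel on the Bloch spheres with norm at most $(1+\sqrt3)/2$. For every irreducible compact symmetry, in every dimension, we obtain a kernel of norm less than four.

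---

Much of the practical value of the Wigner function [1] comes from its expression as a displaced parity [2]. Its value at a point can be measured by shifting the state and asking one yes-or-no question [3]. The same expression bounds the function uniformly over all states.

For finite systems this picture has been only partly recovered. Kernels obeying the Stratonovich-Weyl conditions are known for a spin [4,5] and for other Lie groups [6,7]. Tilma, Everitt, Samson, Munro, and Nemoto [8] proposed a single two-valued "parity" for all spin systems. However, Koczor, Zeier, and Glaser [9] observed that for a spin $j$ it gives a shifted $Q$ function, which is in general not self-conjugate. Later self-conjugate treatments use multipole kernels and their tensor products [9–11], which have many eigenvalues. A true parity is available on discrete phase spaces of odd dimension [12]. It also occurs among the kernels of Abgaryan and Khvedelidze [13], but these require every unitary of the $D$-dimensional Hilbert space as a displacement, and the phase space of a parity then has about $D^2/2$ coordinates.

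In this Letter we show that ordinary rotations suffice, so that $k$ spins need only their $3k$ Euler angles. This main result holds above an absolute threshold in $D$. We then give two constructions that hold in every dimension and have uniformly bounded norm.

Let a compact group $G$ act on $\mathbb C^D$ by unitaries $U(\Omega)$, possibly projectively, and let $d\Omega$ be Haar measure with total mass $D$. We consider
$$
W_\rho(\Omega)=\mathrm{Tr}[\rho\,\Delta(\Omega)],\qquad \Delta(\Omega)=U(\Omega)\,\Delta\,U(\Omega)^\dagger . \tag{1}
$$
If a subgroup commutes with $\Delta$, the phase space reduces to the corresponding quotient. Our question is: *can $\Delta$ be a true parity when $G$ contains only the physical rotations?*

As in Refs. [7,8], we call $W$ a Wigner function when the following conditions hold.

- **S-W.1** The state is recovered as $\rho=\int W_\rho(\Omega)\Delta(\Omega)\,d\Omega$.
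- **S-W.2** The kernel is Hermitian.
- **S-W.3** The kernel resolves the identity, $\int\Delta(\Omega)\,d\Omega=I$.
- **S-W.4** The representation is self-conjugate, $\int W_\rho W_{\rho'}\,d\Omega=\mathrm{Tr}[\rho\rho']$.
- **S-W.5** Rotating the state rotates its function.

Equation (1) guarantees S-W.5. Any invariant operator has a constant $W$, so S-W.1 forces $U$ to be irreducible, which we assume from now on.

Write $\langle A,B\rangle=\mathrm{Tr}[A^\dagger B]$, and let $\|\cdot\|$, $\|\cdot\|_2$, and $\|\cdot\|_1$ be the operator, Hilbert-Schmidt, and trace norms. By Schur's lemma, S-W.2 and S-W.3 say that $\Delta=I/D+X$, with $X$ in the space $\mathcal H_0$ of traceless Hermitian matrices. The remaining conditions both become
$$
\int \langle X(\Omega),A\rangle\,X(\Omega)\,d\Omega=A\qquad\text{for all }A\in\mathcal H_0 . \tag{2}
$$
Taking the trace of this linear map gives $\mathrm{Tr}\,\Delta^2=D$. Every Wigner kernel therefore has $\|\Delta\|\ge1$. Its eigenvalues span an interval at least twice their standard deviation, that is, of length at least $2\sqrt{1-D^{-2}}$.

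We call the system *multiplicity free* if no irreducible representation is repeated in the action of $G$ on complex matrices. A spin $j$ is an example, since it has one multipole of each rank $0,\dots,2j$. Other examples are the symmetric and antisymmetric tensor representations of $\mathrm{SU}(n)$, and all composites of such systems under local rotations. In this case $\mathcal H_0$ splits into inequivalent real irreducible subspaces, which we also call multipoles, with dimensions $d_\lambda$ and projectors $P_\lambda$. The map in Eq. (2) is symmetric and commutes with $G$, so it is a scalar on each multipole. Thus Eq. (2) is equivalent to
$$
\|P_\lambda X\|_2^2=d_\lambda/D\qquad\text{for every }\lambda . \tag{3}
$$

A two-level system has just one such condition, which is solved by $\Delta=(I+\sqrt3\,\sigma_z)/2$. To extend this form, let $\tau=1$ for odd $D$ and $\tau=0$ for even $D$. By a *parity* we mean a Hermitian $\Pi$ with $\Pi^2=I$ and $\mathrm{Tr}\,\Pi=\tau$. Its *parity kernel* is
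$$
\Delta=\begin{cases}\Pi,& D\text{ odd},\\[2pt] I/D+\sqrt{1-D^{-2}}\;\Pi,& D\text{ even}.\end{cases} \tag{4}
$$
By the bounds above, a Wigner kernel of this form has the least possible norm for odd $D$, and the least possible range of eigenvalues for even $D$.

The kernel of Ref. [8] instead has $X=\sqrt{D+1}\,(|e\rangle\langle e|-I/D)$, where $|e\rangle$ is the lowest-weight state. For a spin $j$ its dipole weight is $2j$ times the value in Eq. (3). For a register of qubits each single-site weight is $(D+1)/3$ times that value. In these two families it therefore satisfies S-W.4 only for one qubit.

In fact, no parity kernel on the sphere can work for $j\ge1$. Its $\Pi$ would commute with $J_z$, and so be diagonal with entries $\pm1$. For odd $D$, the dipole condition reads $(\mathrm{Tr}\,\Pi J_z)^2=j(j+1)$, which is not the square of an integer. For even $D$, put $T=3J_z^2-j(j+1)$, for which $\mathrm{Tr}\,T^2=D(D^2-1)(D^2-4)/20$. The quadrupole condition reads $(\mathrm{Tr}\,\Pi T)^2=D^2(D^2-4)/4$, which is not a rational square for $D\ge4$. Since norm one would require $\Delta$ to be a parity of odd dimension, every kernel on the sphere with $j>0$ has norm above one. Its tensor powers thus grow exponentially.

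The remedy is to let the third Euler angle contribute. For $j=1$, take $\Pi=I-2|\psi\rangle\langle\psi|$ with $|\psi\rangle=\cos\frac\pi8|1\rangle+\sin\frac\pi8|{-1}\rangle$. Its dipole and quadrupole weights are $1$ and $5/3$, as Eq. (3) requires. Our main result shows that the remedy works for all large systems.

**Result 1.** *There is an absolute constant $D_0$ with the following property. Every multiplicity-free irreducible representation of a connected compact Lie group, of dimension $D\ge D_0$, has a parity kernel (4) that satisfies S-W.1–5 exactly. In particular, this holds for any spins $j_1,\dots,j_k$ with $\prod_i(2j_i+1)\ge D_0$, on the phase space $\mathrm{SO}(3)^k$.*

To prove this, set
$$
\sigma^2=\frac{D-\tau/D}{D^2-1},\qquad c_\lambda=\sigma\sqrt{d_\lambda},
$$
so that $1\le D\sigma^2=1+O(D^{-2})$. By Eqs. (3) and (4), we need a parity whose component in each multipole has norm $c_\lambda$. We will draw a parity at random and then deform it to meet all of these conditions at once. The last step uses Brouwer's theorem, in the spirit of topological existence proofs for spherical designs [14].

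We first collect three facts about multipoles. If $B$ runs over an orthonormal basis of one multipole, Schur's lemma gives $\sum_BB^2=(d_\lambda/D)I$. Hence $\sum_B|\langle u|B|v\rangle|^2\le d_\lambda/D$ for unit vectors $u,v$. Extending $P_\lambda$ to complex matrices and using the singular value decomposition, we obtain
$$
\|P_\lambda A\|_2\le c_\lambda\|A\|_1 . \tag{5}
$$

Second, there are at most $D$ multipoles. Indeed, every highest weight in $U\otimes\bar U$ is the highest weight of $U$ plus a weight of $\bar U$, and none is repeated.

Third, few multipoles have low dimension. Call $\lambda$ *small* if $d_\lambda\le L=D^{1/20}$, and *large* otherwise. Let $P_s$ project onto the sum of the small multipoles, and let $n_s$ be its rank. Up to phases, $U$ is a tensor product of $k\le\log_2D$ nontrivial representations of simple groups. A simple compact group has at most $n$ irreducible representations of dimension at most $n$ [15]. The inverse cubes of their dimensions therefore sum to at most $\zeta(3)<2^{0.3}$, and so $n_s\le L^4\zeta(3)^k\le D^{1/2}$. With $r=L^{-1/4}$, we have for every large $\lambda$
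$$
d_\lambda^{-1/2}\le r^2,\qquad D^{-1/2}\le r^2c_\lambda,\qquad \sqrt{n_s/D}\le r^2 . \tag{6}
$$
For the rest of this proof, $\lambda$ and $\mu$ run over large multipoles only.

Now let $\Pi$ be a Haar-random unitary conjugate of a fixed parity. For every unit $B\in\mathcal H_0$, the variable $\langle B,\Pi\rangle$ has mean zero and variance $\sigma^2$. Following Ref. [16], we write $a\prec b$ if, for every $\epsilon,p>0$, the probability that $|a|>D^\epsilon b$ is below $D^{-p}$ for large $D$. All such bounds will be uniform in the group, the representation, and any deterministic indices or matrices. Polynomially many of them can therefore be imposed together.

Let $B$ run over an orthonormal basis of Hermitian matrices, and let $\nabla_B$ differentiate along the rotation $\dot\Pi=i[B,\Pi]$. The Laplacian $-\sum_B\nabla_B^2$ is the Casimir operator of $\mathrm U(D)$. On functions of highest weight $(w_i)$ its eigenvalue is
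$$
\sum_iw_i(w_i+D+1-2i). \tag{7}
$$
Here $\sum_iw_i=0$, so the spectral gap is $2D$. Huang and Tropp [17] show that a gap $g$ implies
$$
\mathbb E\,\mathrm{Tr}(F-\mathbb EF)^{2q}\le C_q\,g^{-q}\,\mathbb E\,\mathrm{Tr}\Big[\sum_B(\nabla_BF)^2\Big]^q
$$
for smooth Hermitian-matrix-valued $F$ and integer $q\ge1$, with $C_q$ depending only on $q$.

The map $B\mapsto i[B,\Pi]$ has norm at most two. The sum in brackets is therefore at most $4\Gamma(F)$, where $\Gamma(F)=\sum_B(\partial_BF)^2$ uses ordinary derivatives with respect to the matrix $\Pi$. For scalar $F$, this is the squared norm of the gradient. Each $F$ below is a polynomial in $\Pi$ of size at most $D\times D$, with $\Gamma(F)$ bounded by a power of $D$. Markov's inequality with large $q$ then gives, for deterministic $v\ge1/D$,
$$
\|\Gamma(F)\|\prec v^2\quad\Longrightarrow\quad\|F-\mathbb EF\|\prec v/\sqrt D . \tag{8}
$$

We apply this to the quantities
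$$
Z_\lambda=\frac{P_\lambda\Pi}{c_\lambda},\qquad z_\lambda=\|Z_\lambda\|_2,\qquad x^0_\lambda=c_\lambda(1-z_\lambda^2),
$$
$$
Z^0=\sum_\lambda x^0_\lambda Z_\lambda,\qquad K_{\lambda\mu}=\langle Z_\lambda,\Pi Z_\mu\Pi\rangle .
$$
The vector $x^0$ measures the errors in the multipole weights, and $Z^0$ will be their leading correction. For a real vector $x$ we write $Z_x=\sum_\lambda x_\lambda Z_\lambda$. We let $Q$ project onto the vectors orthogonal to $c=(c_\lambda)$.

We claim that, for deterministic unit $B,B'\in\mathcal H_0$ and unit vectors $u,v$,
$$
\langle B,\Pi\rangle,\quad \langle u|\Pi|v\rangle,\quad x^0_\lambda\ \prec\ D^{-1/2}, \tag{9}
$$
$$
\|Z_\lambda\|,\quad\|Z^0\|\ \prec\ D^{-1/2}, \tag{10}
$$
$$
\langle B,\Pi B'\Pi\rangle,\quad\langle B,\Pi Z_\lambda\Pi\rangle,\quad\langle B,\Pi Z^0\Pi\rangle\ \prec\ D^{-1}, \tag{11}
$$
$$
\|QKQ\|\prec r^2 . \tag{12}
$$
In proving these we use that the means of $Z_\lambda$, $Z^0$, $\Pi Z_\lambda\Pi$, and $\Pi Z^0\Pi$ vanish, because they are traceless and commute with $G$.

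The first two quantities in Eq. (9), split into real and imaginary parts, have gradients of norm at most one and means of size at most $1/D$. Equation (8) bounds them, and hence $\|P_\lambda\Pi\|_2\prec c_\lambda$. The third has mean zero and gradient $-2Z_\lambda$, so Eq. (8) applies again. In particular, $1-z_\lambda^2\prec r^2$ and $|x^0|\prec1$.

For Eq. (10), we have $\Gamma(Z_\lambda)=d_\lambda I/(Dc_\lambda^2)\le I$. Also,
$$
\partial_BZ^0=\sum_\lambda\frac{x^0_\lambda}{c_\lambda}P_\lambda B-2\sum_\lambda\langle Z_\lambda,B\rangle Z_\lambda . \tag{13}
$$
The $Z_\lambda$ are mutually orthogonal, so $\Gamma(Z^0)\le2|x^0|^2I+8\sum_\lambda z_\lambda^2Z_\lambda^2$. The sum has at most $D$ terms, and therefore $\|\Gamma(Z^0)\|\prec1$.

For Eq. (11), we show in turn that each gradient has norm $\prec D^{-1/2}$. The first quantity has mean $(\tau-1)\langle B,B'\rangle/(D^2-1)$ and gradient $B\Pi B'+B'\Pi B$. In the eigenbases of $B$ and $B'$,
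$$
\|B\Pi B'\|_2^2=\sum_{i,j}b_i^2\,b_j'^{\,2}\,|\langle u_i|\Pi|v_j\rangle|^2\prec D^{-1}.
$$
This proves the first bound, and gives $\|P_\lambda(\Pi B\Pi)\|_2\prec\sqrt{d_\lambda}/D$. The gradient of the second quantity has norm at most
$$
2\|Z_\lambda\|+\|P_\lambda(\Pi B\Pi)\|_2/c_\lambda\prec D^{-1/2}.
$$
The linear map (13) is symmetric, so the gradient of the third has norm at most $2\|Z^0\|+\|\partial_{\Pi B\Pi}Z^0\|_2$. By the two bounds just proved, each sum in Eq. (13) then consists of at most $D$ orthogonal terms of norm $\prec1/D$. This completes Eq. (11).

For Eq. (12), take a unit vector $x$. Then $x^T\Gamma(K)x$ is the sum over $\lambda$ of the squared norms of the gradients of $(Kx)_\lambda$. These gradients are
$$
\frac{P_\lambda(\Pi Z_x\Pi)}{c_\lambda}+\sum_\mu\frac{x_\mu}{c_\mu}P_\mu(\Pi Z_\lambda\Pi)+\big(Z_x\Pi Z_\lambda+Z_\lambda\Pi Z_x\big).
$$
The squared norms of the first terms sum to at most $\|Z_x\|_2^2/\min_\lambda c_\lambda^2\prec Dr^4$. Those of the second sum to $\prec1$ by Eq. (11), and those of the third to $\prec1$ by Eq. (10). These bounds hold for all unit $x$ simultaneously, so $\|K-\mathbb EK\|\prec r^2$.

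It remains to bound $Q(\mathbb EK)Q$. Take a unit $x\perp c$ and define
$$
M=\sum_\lambda\frac{x_\lambda}{c_\lambda}\sum_{B\in\lambda}B\otimes B,\qquad f=\mathrm{Tr}[M(\Pi\otimes\Pi)],
$$
where the inner sum runs over an orthonormal basis of the multipole. Then $\|M\|_2^2=\sigma^{-2}$ and
$$
\sum_B(\nabla_Bf)^2=4\|[\Pi,Z_x]\|_2^2=8\|Z_x\|_2^2-8x^TKx . \tag{14}
$$
Let $\mathsf S_\pm$ project onto the symmetric and antisymmetric subspaces, of dimensions $D_\pm=D(D\pm1)/2$. The operators $\mathsf S_\pm(A\otimes I+I\otimes A)$ span a trivial and an adjoint representation of $\mathrm U(D)$. For $D\ge4$, their orthogonal complement $\mathcal V_\pm$ among the operators on that subspace is irreducible, of dimension $D_\pm^2-D^2$. The highest weights are $(2,0,\dots,0,-2)$ and $(1,1,0,\dots,0,-1,-1)$, for which Eq. (7) gives $4D\pm4$.

The operator $M$ commutes with the swap and has vanishing partial traces. Its product with the swap has partial traces $(x\cdot c)I/(D\sigma^2)=0$. Hence $\mathsf S_\pm M\in\mathcal V_\pm$.

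The operator $\mathsf S_\pm(\Pi\otimes\Pi)$ has squared norm $D_\pm$. For Hermitian $A$, its overlap with $\mathsf S_\pm(A\otimes I+I\otimes A)$ is $\tau\mathrm{Tr}[\Pi A]\pm\mathrm{Tr}A$, which is at most $2\sqrt D\|A\|_2$ in size. The latter operator has squared norm $(D\pm2)\|A\|_2^2+(\mathrm{Tr}A)^2$. The component of $\Pi\otimes\Pi$ in $\mathcal V_\pm$ therefore has squared norm $D_\pm-O(1)$. Schur orthogonality now gives
$$
\mathbb E\sum_B(\nabla_Bf)^2=\sum_\pm(4D\pm4)\,\|\mathsf S_\pm M\|_2^2\,\frac{D_\pm-O(1)}{D_\pm^2-D^2}=8+O(1/D).
$$
Since $\mathbb E\|Z_x\|_2^2=1$, Eq. (14) yields $x^T(\mathbb EK)x=O(1/D)$. This proves Eq. (12).

We can now make the deformation. Fix one $\Pi$ for which Eqs. (9)–(12) hold up to a factor $D^\epsilon$, with $B$ and $B'$ running over an orthonormal basis adapted to the multipoles. From here the argument is deterministic. The symbol $\lesssim$ hides a factor $D^{C\epsilon}$ with $C$ absolute, and we choose $\epsilon$ so that $D^{C\epsilon}r\to0$.

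Choose a target $A_s$ in the range of $P_s$ whose component in each small multipole has the required norm. Let $\mathcal C$ be the compact convex set of pairs $(S,y)$, where $S$ lies in the range of $P_s$, the real vector $y$ is orthogonal to $c$, and $\|S\|_2,|y|\le r$. For each pair put
$$
x=x^0+y,\qquad Z^1=S+Z_y,\qquad Z=Z^0+Z^1,
$$
$$
Y^a=\tfrac12(Z^a-\Pi Z^a\Pi)\quad(a=0,1),\qquad Y=Y^0+Y^1 .
$$
Then $\|Y^0\|\lesssim D^{-1/2}$, $\|Y^0\|_2\lesssim1$, and $\|Y^1\|_2\lesssim r$. In particular $\|Y\|\lesssim r$, so $\|Y\|<1$. Because $Y$ anticommutes with $\Pi$, the operator
$$
\tilde\Pi=\Pi\sqrt{I-Y^2}+Y \tag{15}
$$
is Hermitian and squares to $I$. Its trace is $\tau$, by continuity as $Y$ is scaled to zero. Every point of $\mathcal C$ thus gives a parity.

Write $\tilde\Pi=\Pi+Z/2+E$. With $h=(I+\sqrt{I-Y^2})^{-1}$, we have $E=E^0+E^1$, where
$$
E^a=-\tfrac12\Pi Z^a\Pi+R^a,\qquad R^0=-\Pi h\,(Y^0)^2,\qquad R^1=-\Pi h\,(YY^1+Y^1Y^0).
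$$
Since $\|h\|\le1$, we get $\|R^0\|_2\lesssim D^{-1/2}$, $\|R^1\|_2\lesssim r^2$, and $\|R^1\|_1\lesssim r$.

The operator $Z^1$ is a combination of at most $2D$ of the operators $B'$ and $Z_\lambda$, with a coefficient vector of length at most $2r$. Equation (11) and the Cauchy-Schwarz inequality give $|\langle B,\Pi Z^1\Pi\rangle|\lesssim rD^{-1/2}$ for every basis element $B$. Using Eq. (6), and Eq. (5) for $R^1$, we obtain
$$
\begin{gathered}
\|P_\lambda E^0\|_2\lesssim r^2c_\lambda,\qquad \|P_\lambda E^1\|_2\lesssim rc_\lambda,\\
\|E^0\|_2\lesssim1,\qquad\|E^1\|_2\lesssim r,\qquad\|P_sE\|_2\lesssim r^2 .
\end{gathered} \tag{16}
$$

The components of the new parity are
$$
P_s\tilde\Pi=P_s\Pi+S/2+P_sE,\qquad P_\lambda\tilde\Pi=(c_\lambda+x_\lambda/2)Z_\lambda+P_\lambda E .
$$
We solve the desired equations with $E$ held fixed. For the small multipoles, set
$$
S_{\rm new}=2(A_s-P_s\Pi-P_sE).
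$$
Equations (6), (9), and (16) give $\|S_{\rm new}\|_2\lesssim r^2$.

For each large multipole, let $\xi_\lambda$ be the larger root of $\|(c_\lambda+\xi_\lambda/2)Z_\lambda+P_\lambda E\|_2=c_\lambda$. With $e_\lambda=\langle Z_\lambda,E\rangle$, this root is
$$
\xi_\lambda=\frac2{z_\lambda}\sqrt{c_\lambda^2-\|P_\lambda E\|_2^2+\frac{e_\lambda^2}{z_\lambda^2}}-\frac{2e_\lambda}{z_\lambda^2}-2c_\lambda .
$$
It is real and continuous on $\mathcal C$, because $\|P_\lambda E\|_2<c_\lambda/2$. Expanding about $z_\lambda=1$ gives
$$
\xi_\lambda=x^0_\lambda-2e_\lambda+O\!\left(|1-z_\lambda^2|\,(|x^0_\lambda|+|e_\lambda|)+\frac{\|P_\lambda E\|_2^2}{c_\lambda}\right).
$$
The vector of error terms has length $\lesssim r^2$. For the first part this follows from $|x^0|,|e|\lesssim1$. For the second it follows from Eq. (16), since
$$
\sum_\lambda\frac{\|P_\lambda E\|_2^4}{c_\lambda^2}\lesssim r^4\|E^0\|_2^2+r^2\|E^1\|_2^2\lesssim r^4 .
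$$

Next, the definition of $E$ gives
$$
-2e_\lambda=(Kx)_\lambda+\langle Z_\lambda,\Pi S\Pi\rangle-2\langle Z_\lambda,R^0+R^1\rangle .
$$
The last two terms form vectors of length $\lesssim r\sqrt{n_s/D}$ and $\lesssim r^2$. For the first term, note that the squared norms of all the traceless components of any parity sum to $|c|^2+\|A_s\|_2^2$, where $|c|^2=D-o(1)$. Consequently
$$
|c\cdot x|=|c\cdot x^0|=\big|\,\|P_s\Pi\|_2^2-\|A_s\|_2^2\big|\lesssim n_s/D .
$$
Together with $\|K\|\le\max_\lambda z_\lambda^2\le2$ and Eq. (12), this gives $|QKx|\lesssim r^2$. Hence $y_{\rm new}=Q(\xi-x^0)$ satisfies $|y_{\rm new}|\lesssim r^2$.

For large $D$, then, $(S,y)\mapsto(S_{\rm new},y_{\rm new})$ maps $\mathcal C$ continuously into itself. Brouwer's theorem provides a fixed point. At that point $P_s\tilde\Pi=A_s$ and $\xi=x+\kappa c$ for some real $\kappa$. We have $|\kappa|\lesssim D^{-1/2}$, because $|\xi-x|\lesssim1$. The equation defining $\xi_\lambda$ becomes
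$$
\|P_\lambda\tilde\Pi+\tfrac\kappa2P_\lambda\Pi\|_2=c_\lambda . \tag{17}
$$
Since $\tilde\Pi$ is a parity with $P_s\tilde\Pi=A_s$, we also know that $\sum_\lambda\|P_\lambda\tilde\Pi\|_2^2=|c|^2$. Squaring and summing Eq. (17) therefore yields
$$
\kappa\sum_\lambda\Big(\langle P_\lambda\tilde\Pi,P_\lambda\Pi\rangle+\frac\kappa4\|P_\lambda\Pi\|_2^2\Big)=0 .
$$
The sum equals $D(1+o(1))$, because $\|\tilde\Pi-\Pi\|_2\lesssim1$. Thus $\kappa=0$, and $\tilde\Pi$ has exactly the required norm in every multipole. This proves Result 1. ∎

The parity just obtained may require a joint measurement of the whole ensemble. For a composite system it is useful to measure each constituent separately, and this can be done without exponential growth.

**Result 2.** *Suppose each of $k$ subsystems has a parity kernel $\Delta_a=I/D_a+X_a$ satisfying S-W.1–5. Put $u_a=\Delta_a$ for odd $D_a$, and $u_a=I/D_a+iX_a$ for even $D_a$. Then*
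$$
\Delta=\frac{1-i}2\bigotimes_{a=1}^k u_a+\frac{1+i}2\bigotimes_{a=1}^ku_a^\dagger \tag{18}
$$
*satisfies S-W.1–5 on the product phase space, and $\|\Delta\|\le\sqrt2$. Integrating over the coordinates of any subsystem gives the function of the same form for the reduced state.*

By Eq. (4) each $u_a$ is unitary, which gives the norm bound. Now expand Eq. (18) according to the set of sites that carry $X_a$. Each term equals the corresponding term of $\bigotimes_a\Delta_a$ multiplied by $\mathrm{Re}\,i^n+\mathrm{Im}\,i^n=\pm1$, where $n$ counts the even-dimensional sites in the set. Different sets correspond to orthogonal invariant subspaces of operators. The signs therefore define an orthogonal map that commutes with the group and fixes $I$. Such a map preserves Eq. (2), which the tensor-product kernel satisfies. Finally, $\mathrm{Tr}\,u_a=1$ implies $\int u_a(\Omega_a)\,d\Omega_a=I$, which gives the marginals. ∎

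The freedom to choose multipole signs is classical [5], and the sum of real and imaginary parts is the device of the Hartley transform [18]. Result 2 applies to any qudits with local $\mathrm{SU}(D_a)$ symmetry, since each has a single multipole and so every parity satisfies Eq. (3). For qubits with Bloch directions $\mathbf n_a$ it becomes
$$
\Delta(\mathbf n_1,\dots,\mathbf n_k)=\cos\frac{\pi\Sigma}3+\sin\frac{\pi\Sigma}3,\qquad\Sigma=\sum_{a=1}^k\mathbf n_a\cdot\boldsymbol\sigma_a . \tag{19}
$$
The spectrum of $\Sigma$ consists of integers, so $\|\Delta\|\le(1+\sqrt3)/2$ for every $k$. The tensor-product kernel of Ref. [10] uses the same spheres and the same local measurements, but has norm $[(1+\sqrt3)/2]^k$. By Hoeffding's inequality, $4\varepsilon^{-2}\ln(2/\delta)$ repetitions determine the function defined by Eq. (19) at a given point to within $\varepsilon$, with probability at least $1-\delta$, for any state of any number of qubits.

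Lastly, a uniform bound survives when we drop the assumptions of connectedness, multiplicity freeness, and large dimension.

**Result 3.** *Every irreducible, possibly projective, representation of a compact group has a kernel (1) that satisfies S-W.1–5 with $\|\Delta\|<4$.*

The proof combines the description of tight group orbits [19] with the polar-decomposition comparison of Marcus and Pisier [20]. Each isotypic component of $\mathcal H_0$ is a space of $n\times m$ matrices over the reals, complex numbers, or quaternions. Let $\beta=1,2,4$ be the real dimension of these scalars, and put $d=\beta n$. The group acts irreducibly on each column, and its commutant acts by right multiplication. For any complex irreducible representation $\pi$,
$$
\dim\mathrm{Hom}_G(\pi,U\otimes\bar U)=\dim\mathrm{Hom}_G(\pi\otimes U,U)\le\dim\pi ,
$$
which gives $m\le n$ in all three cases. By Schur orthogonality, the map in Eq. (2) acts on each component as right multiplication by $(D/d)\mathsf X^\dagger\mathsf X$, where $\mathsf X$ is that component of $X$.

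Let $H\in\mathcal H_0$ have independent centered Gaussian coordinates of variance $1/D$. For each component $\mathsf H$, set
$$
\mathsf T=(D/d)\,\mathsf H^\dagger\mathsf H,\qquad\mathsf X=\mathsf H\,\mathsf T^{-1/2}.
$$
Since $m\le n$, this is defined almost surely, and the resulting $X$ satisfies Eq. (2). Left unitary invariance makes $\mathsf X$ independent of $\mathsf T$. Right unitary invariance gives $\mathbb E\,\mathsf T^{1/2}=\alpha I$ for some scalar $\alpha$. The Gaussian moments are
$$
\frac{\mathbb E\,\mathrm{Tr}\,\mathsf T}m=1,\qquad\frac{\mathbb E\,\mathrm{Tr}\,\mathsf T^2}m=1+\frac{2+\beta(m-1)}d\le3 .
$$
Hölder's inequality then gives $1\le\alpha^{2/3}3^{1/3}$, so $\alpha\ge1/\sqrt3$.

Let $H'$ have components $\mathsf H/\alpha$. It is Gaussian with covariance at most $3/D$, and $X=\mathbb E[H'|X]$. Jensen's inequality gives $\mathbb E\|X\|\le\mathbb E\|H'\|$. For unit vectors $u,v$, the difference $\langle u|H'|u\rangle-\langle v|H'|v\rangle$ has variance at most $6|u-v|^2/D$. Sudakov-Fernique comparison [21] with a linear Gaussian process on $\mathbb R^{2D}$ then bounds the mean of the largest eigenvalue of $H'$ by $2\sqrt3$.

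The largest eigenvalues of $H'$ and $-H'$ have equal means. Their variances are at most $3/D$, by the Gaussian Poincaré inequality. Hence some outcome satisfies
$$
\|\Delta\|\le2\sqrt3+\sqrt{3/D}+1/D ,
$$
which is below four for $D\ge16$. For $D<16$, every outcome has $\|\Delta\|\le\|\Delta\|_2=\sqrt D<4$. ∎

To conclude, the displaced-parity form of the optical Wigner function extends exactly to all sufficiently large spin systems, with ordinary rotations as the displacements. Uniform boundedness extends to every irreducible compact symmetry, and for qubits it needs only local measurements on the usual phase space.

Result 1 is an existence theorem. We have not evaluated $D_0$, and we do not know whether the threshold or the multiplicity-free assumption can be removed. Its parity is a two-outcome observable, and we do not claim that it reflects phase space or has a classical limit. Likewise, a bounded kernel controls the additive error at each point, but does not by itself make full tomography efficient. An explicit parity for every spin $j$ remains to be found.
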